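\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Ball}{\mathrm{Ball}}

\title{\bfseries Beyond Hub Labels:\\ Small Corridors for Shortest Paths in Every Sparse Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hub labels are small in road networks, but not in all sparse graphs: Kosowski, Uzna\'nski and Viennot (PODC 2019) found graphs of maximum degree three that need $n/2^{O(\sqrt{\log n})}$ hubs per node. We show that the shortest paths which hubs miss are always highly structured. Every unweighted directed graph with $m$ arcs has a hub set, one subgraph for each source, and $m^{o(1)}$ fixed subgraphs called \emph{pieces}, all of size $m^{1-1/(\log\log m)^{O(1)}}$, with the following property. Every pair of nodes at finite distance has a shortest path which either meets a hub, or lies in the union of the subgraph of its source and $O(\log\log m)$ pieces. No geometric assumption is needed.

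As an application, exact distances can be decoded from labels of $m^{1-1/(\log\log m)^{O(1)}}$ bits, together with one batch of look-ups, of the same total size, in a shared table of $m^{1+o(1)}$ bits. Because of the look-ups, this is not a distance labeling in the strict sense. We do not settle whether sparse graphs have labels of $n^{1-\varepsilon}$ bits.
\end{abstract}

\section{Introduction}

Many of the fastest methods for shortest path queries rest on \emph{hub labelings}~\cite{CHKZ}. Each node $u$ stores its distances to and from a set $S(u)$ of nodes, and a query is answered as
\[
d(u,v)=\min_{w\in S(u)\cap S(v)} d(u,w)+d(w,v).
\]
Highway dimension~\cite{AFGW} and skeleton dimension~\cite{KV} are structural parameters which guarantee that the sets $S(u)$ can be small, and which are believed to be small in road networks.

When introducing skeleton dimension, Kosowski and Viennot~\cite{KV} pointed out how little was known about hub sets in the absence of such a parameter, even for graphs of bounded degree. Kosowski, Uzna\'nski and Viennot~\cite{KUV} then showed that sparsity alone does not help much. Some graphs of maximum degree three require hub sets of average size $n/2^{O(\sqrt{\log n})}$.

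Their graphs are very special. They are built on a high-dimensional grid, and each hard shortest path passes through the midpoint of its endpoints. Rough positions of the endpoints thus confine the path to a narrow tube. This is the situation which goal-directed methods, such as arc flags~\cite{survey}, exploit in practice. It is natural to ask if this is an accident of the construction. Could a sparse graph defeat hubs with shortest paths that are spread out like random walks?

We show that this cannot happen in unweighted graphs. Once hubs and a small amount of source-specific information have done their work, the remaining shortest paths fit into a few small subgraphs, which we call \emph{corridors}. The reason is the following. A family of paths which concentrates on no small subgraph must expand. The set of arcs reachable along such a family grows at a doubly exponential rate, and it covers almost everything after $O(\log\log m)$ stages. Almost all targets are then reached by many shortest paths, and such targets are already served by random hubs.

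\subsection{Results and Organization of the Paper}

In Section~\ref{sec:def}, we define corridor covers and state the main result (Theorem~\ref{thm:cover}). Every graph with $m$ arcs has a cover of size $m^{1-\Omega(1/(\log\log m)^3)}$ with $m^{o(1)}$ pieces, in which each path uses $O(\log\log m)$ pieces (Corollary~\ref{cor:loglog}). A constant number of pieces per path already gives size $m/2^{\Omega((\log m)^{1-\varepsilon})}$, for any fixed $\varepsilon>0$ (Corollary~\ref{cor:const}). Both bounds can be far below the lower bound of~\cite{KUV} for hubs alone. The proof is given in Section~\ref{sec:cover}.

A cover does not say which corridor to use for a given pair. Trying all of them costs more than reading the graph, and recording the right one for every pair takes quadratic space. In Section~\ref{sec:labels}, we solve this selection problem by a coding argument. The result (Theorem~\ref{thm:labels}) is an exact scheme with labels of $m^{1-\Omega(1/(\log\log m)^{17})}$ bits. Its decoder reads the two labels, then fetches $m^{o(1)}$ pieces in a single non-adaptive batch, and answers. The number of rounds does not depend on the length of the path.

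This falls short of the main open problem of the area, which is to decode from the two labels alone. The pieces that we fetch depend on both endpoints, and we do not know how to store them at either one.

Sections~\ref{sec:compute}, \ref{sec:general} and~\ref{sec:conclusion} discuss computation, simple generalizations, and open questions.

\subsection{Other Related Work}

\paragraph{Distance labelings of sparse graphs.}
Labels for graphs of bounded degree need $\Omega(\sqrt n)$ bits~\cite{GPPR}. The sublinear schemes of~\cite{ADKP,GKU} for graphs with $O(n)$ edges save roughly a factor of $\log n$. They combine hubs for distant pairs with explicit balls for close pairs; see also~\cite{BCE,KV} for distant pairs. Labels of $n^{1-\varepsilon}$ bits would yield a protocol of similar cost for the Sum-Index communication problem~\cite{KUV}. Kopelowitz, Korin and Roditty~\cite{KKR} extend this reduction to constant stretch in slightly denser graphs.

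\paragraph{Goal-directed search and path covers.}
Goal-directed methods are surveyed in~\cite{survey}. Among guarantees valid in all graphs, the closest one we know is due to Eden, Indyk and Xu~\cite{EIX}. Under a tie-breaking assumption, $A^*$ search with $n^{\alpha}$ random landmarks scans $n^{1-\alpha}$ extra nodes on average over all pairs. The region scanned there depends on the pair and is discovered step by step. Our pieces are fixed in advance, and they serve every pair. Paths have also been covered by few acyclic graphs~\cite{AHW} and by clustered graphs~\cite{HJS}. In those works the aim is that the covering graphs be simple rather than small.

\paragraph{Techniques.}
Several of our tools are standard. Passing to a subfamily which maximizes a density ratio is the usual way to extract an expander, as in~\cite{KS}. Reasoning about the descendants of a few chosen nodes is central to Fineman's reachability algorithm~\cite{Fineman}. Lemma~\ref{lem:shift} is a form of the degree-splitting argument of~\cite{BGKL,CLP}; see also~\cite{DE}. The idea of one coded message which many receivers decode using different side information comes from protocols for pointer jumping~\cite{PRS} and from coded caching~\cite{MN}. Pruning candidates against a random sample follows~\cite{CS}.

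\subsection{Notation and Parameters}

We consider an unweighted directed graph $G=(V,E)$ without isolated nodes, with $n$ nodes and $m$ arcs, so that $n\le 2m$. An undirected edge counts as two arcs. For $A\subseteq E$, we write $d_A(u,v)$ for the distance from $u$ to $v$ in the graph $(V,A)$, and we put $d=d_E$. Note that $d_A\ge d$.

Logarithms are binary. We assume that $m$ exceeds a sufficiently large constant, and in particular that $\log m\ge 24$. The \emph{density} of a set $S$ in a nonempty set $T$ is $|S\cap T|/|T|$.

\section{A Presentation of Corridor Covers}\label{sec:def}

\subsection{Definition of a Cover}

A \emph{corridor cover} of \emph{size} $s$ and \emph{span} $p$ consists of the following sets, each with at most $s$ elements:
\begin{itemize}
\item a set $H\subseteq V$ of \emph{hubs};
\item a set $A(u)\subseteq E$ for each node $u$;
\item sets $B_1,\dots,B_L\subseteq E$, called \emph{pieces}.
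\end{itemize}
A \emph{corridor} is a union of at most $p$ pieces. We require that for all $u,v\in V$,
\begin{equation}\label{eq:cover}
d(u,v)=\min\Bigl\{\min_{h\in H}\bigl(d(u,h)+d(h,v)\bigr),\ \min_{C\text{ corridor}} d_{A(u)\cup C}(u,v)\Bigr\}.
\end{equation}
Every term on the right is at least $d(u,v)$. So it is enough that each pair of distinct nodes at finite distance has a shortest path which meets $H$, or which lies in $A(u)\cup C$ for some corridor $C$.

\subsection{Corridor Covers are Smaller than Hub Labelings}

A cover of span $0$ gives a hub labeling of size $O(s)$: let $S(u)$ consist of $u$, $H$, and the endpoints of the arcs in $A(u)$. By~\cite{KUV}, span $0$ can therefore force $s\ge m/2^{O(\sqrt{\log m})}$.

At the other extreme, size $O(m\log m/K)$ is easy to obtain with span $K$. Random hubs take care of paths with more than $K$ arcs, and any partition of $E$ into small pieces takes care of the rest. But a corridor may then be as large as the graph. Our main theorem keeps this size while making the span almost constant.

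\begin{theorem}\label{thm:cover}
Let $\lambda\ge2$ be an integer and let $J=2\lceil\log_\lambda\log m\rceil+1$. Let $K$ be an integer with $\log m\le K\le m^{1/(4\lambda J)}$. Then $G$ has a corridor cover of size $O(m\log m/K)$ and span $2J-1$, with at most $K^{5(\lambda J)^2}$ pieces. Each piece and each set $A(u)$ has at most $m/K$ arcs.
\end{theorem}

Taking $\lambda=2$ and $K=\lfloor m^{1/J^3}\rfloor$ gives at most $m^{20/J}$ pieces, and hence the following statement.

\begin{corollary}\label{cor:loglog}
Every graph has a corridor cover of size $m^{1-\Omega(1/(\log\log m)^3)}$ and span $O(\log\log m)$, with $m^{o(1)}$ pieces.
\end{corollary}

For fixed $\varepsilon\in(0,1)$, we may instead take $\lambda=\lceil(\log m)^{\varepsilon/3}\rceil$ and $K=\lfloor2^{(\log m)^{1-\varepsilon}}\rfloor$. Then $J\le2\lceil3/\varepsilon\rceil+1$, and the logarithm of the number of pieces is $O_\varepsilon((\log m)^{1-\varepsilon/3})$.

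\begin{corollary}\label{cor:const}
For every fixed $\varepsilon\in(0,1)$, every graph has a corridor cover of size $m/2^{\Omega((\log m)^{1-\varepsilon})}$ and span $O(1/\varepsilon)$, with $m^{o(1)}$ pieces.
\end{corollary}

\section{Corridor Covers using Expansion}\label{sec:cover}

In this section we prove Theorem~\ref{thm:cover}. We put
\[
q=\lambda J,\qquad \eta=K^{-4q}.
\]
Our assumptions give $q\ge7$, $2J\le q$, and $1/m\le\eta\le1/2$.

\subsection{Thin Pairs and Timed Arcs}

Consider an ordered pair $(u,v)$ of distinct nodes with $d(u,v)<\infty$. It is \emph{thin} if at most $K$ arcs lie on shortest $u$--$v$ paths, and \emph{thick} otherwise.

Thick pairs are handled by hubs. Sample each arc independently with probability $\min\{1,3\ln n/K\}$, and let $H$ be the set of tails of sampled arcs. For a given thick pair, the probability that no shortest path meets $H$ is at most $n^{-3}$. By a union bound and Markov's inequality, some outcome serves all thick pairs and has $|H|=O(m\log m/K)$. We fix such an outcome.

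For every thin pair we fix one shortest path, and we let $\PP$ be the family of these paths. Each of them has at most $K$ arcs.

A \emph{timed arc} is a pair $(e,t)$ with $e\in E$ and $1\le t\le K$. We identify a path with arcs $e_1,\dots,e_\ell$ with the set $\{(e_t,t):1\le t\le\ell\}$. A set $F$ of timed arcs is \emph{forward-closed} if, whenever $(e,t)\in F$ and $t<K$, it also contains $(e',t+1)$ for each arc $e'$ leaving the head of $e$. A path which enters a forward-closed set stays in it. We write $\cl(S)$ for the smallest forward-closed set containing $S$.

For a node $u$, let $Z(u)$ be the set of timed arcs $(xy,t)$ such that
\[
d(u,x)=t-1,\qquad d(u,y)=t,\qquad (u,y)\text{ is thin}.
\]

\begin{lemma}\label{lem:thin}
For every node $u$, the following claims hold.
\begin{enumerate}
\item[(1)] Every path of $\PP$ which starts at $u$ is contained in $Z(u)$.
\item[(2)] If $S_1,\dots,S_{2K}$ are disjoint subsets of $Z(u)$, then each element of $Z(u)$ belongs to at most $K$ of the sets $\cl(S_i)$.
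\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\ne u$ lie on a shortest $u$--$v$ path. Every shortest $u$--$y$ path extends to a shortest $u$--$v$ path. So $(u,y)$ is thin whenever $(u,v)$ is, which proves~(1).

For~(2), let $(e,t)\in Z(u)\cap\cl(S_i)$, and let $y$ be the head of $e$. There is an element $(e_i,t_i)\in S_i$ and a walk of $t-t_i+1$ arcs which starts with $e_i$ and ends with $e$. Precede this walk by a shortest path from $u$ to the tail of $e_i$, which has $t_i-1$ arcs. The result is a $u$--$y$ walk of length $t=d(u,y)$. Thus $e_i$ lies on a shortest $u$--$y$ path.

An arc occurs in $Z(u)$ with at most one time, so the arcs $e_i$ obtained for different $i$ are distinct. Since $(u,y)$ is thin, there are at most $K$ of them.
\end{proof}

\subsection{Expanding Families of Paths}

A \emph{window} is a nonempty interval of $\{1,\dots,K\}$. A window $I$ is a \emph{window of} the path $P$ if $\max I\le|P|$. We then write $P[I]$ for the set of timed arcs of $P$ with times in $I$.

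In this subsection we fix pairwise disjoint windows $I_1,\dots,I_J$, listed in increasing order. We only consider nonempty families $\Q\subseteq\PP$ in which every path has all of these windows. Let
\[
T_j(\Q)=\bigcup_{P\in\Q}P[I_j],
\]
and note that $|T_j(\Q)|\le mK$. We call $\Q$ \emph{expanding} if, for every $j$ and every set $S$ of density $\rho$ in $T_j(\Q)$,
\begin{equation}\label{eq:expand}
\bigl|\{P\in\Q:P[I_j]\subseteq S\}\bigr|\le\max\{\rho,\eta\}^{\lambda}\,|\Q|.
\end{equation}

\begin{lemma}\label{lem:dichotomy}
Every family $\Q_0$ has a subfamily $\Q$ satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] $|\Q|\ge K^{-4q^2-2q}|\Q_0|$, and $|T_j(\Q)|\le m/K$ for some $j$.
\item[(b)] $|\Q|\ge K^{-2q}|\Q_0|$, and $\Q$ is expanding.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
w_j(\Q)=\max\{|T_j(\Q)|,\ \eta m/K\},\qquad
\Psi(\Q)=\frac{|\Q|}{\prod_{j=1}^{J}w_j(\Q)^{\lambda}}.
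\]
Choose a nonempty $\Q\subseteq\Q_0$ which maximizes $\Psi$. From $\Psi(\Q)\ge\Psi(\Q_0)$ and $w_j(\Q_0)\le mK$ we get
\begin{equation}\label{eq:mass}
\frac{|\Q|}{|\Q_0|}\ge\prod_{j=1}^{J}\Bigl(\frac{w_j(\Q)}{mK}\Bigr)^{\lambda}.
\end{equation}
Each ratio $w_j(\Q)/(mK)$ is at least $\eta/K^2=K^{-4q-2}$. The product is therefore at least $K^{-q(4q+2)}$. If $|T_j(\Q)|\le m/K$ for some $j$, then~(a) holds.

Otherwise $w_j(\Q)=|T_j(\Q)|>m/K$ for all $j$. Each ratio in~\eqref{eq:mass} now exceeds $K^{-2}$, so $|\Q|\ge K^{-2q}|\Q_0|$.

It remains to check~\eqref{eq:expand}. Let $\Q'$ be the family on its left side, and assume that $\Q'\neq\emptyset$. We have $w_i(\Q')\le w_i(\Q)$ for all $i$, and
\[
w_j(\Q')\le\max\{\rho|T_j(\Q)|,\ \eta m/K\}\le\max\{\rho,\eta\}\,w_j(\Q).
\]
Now $\Psi(\Q')\le\Psi(\Q)$ gives~\eqref{eq:expand}.
\end{proof}

The two cases give different guarantees on $|\Q|$, and we will use this. In case~(b), the fraction of paths retained is much larger than the density $\eta$ down to which the family expands.

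\begin{lemma}\label{lem:ramp}
Let $\Q$ be expanding and let $F$ be forward-closed. If $F$ has density at least $\eta$ in $T_1(\Q)$, then it has density at least $1-\eta$ in $T_J(\Q)$.
\end{lemma}

\begin{proof}
Let $f_j$ be the density of $F$ in $T_j(\Q)$. Let $p_j$ be the fraction of paths $P\in\Q$ for which $P[I_j]$ meets $F$. The other paths have $P[I_j]$ inside the complement of $F$. A path which meets $F$ in window $I_j$ has $P[I_{j+1}]\subseteq F$. Applying~\eqref{eq:expand} to these two situations, we get for $j<J$
\[
1-p_j\le\max\{1-f_j,\eta\}^{\lambda},\qquad p_j\le\max\{f_{j+1},\eta\}^{\lambda}.
\]

Suppose that $f_j\ge\eta$. The first inequality gives $p_j\ge\min\{f_j,1-\eta\}\ge\eta>\eta^{\lambda}$. The second one then gives $f_{j+1}\ge p_j^{1/\lambda}\ge p_j$. In particular $f_{j+1}\ge\eta$, so by induction the following bounds hold for all $j<J$:
\begin{equation}\label{eq:rec}
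f_{j+1}\ge\min\{f_j,1/2\}^{1/\lambda},\qquad 1-f_{j+1}\le\max\{1-f_j,\eta\}^{\lambda}.
\end{equation}

Put $h=\lceil\log_\lambda\log m\rceil$, so that $J=2h+1$ and $\lambda^h\ge\log m$. Starting from $f_1\ge1/m$, the first bound in~\eqref{eq:rec} gives $f_{1+i}\ge\min\{m^{-1/\lambda^i},1/2\}$. Hence $f_{1+h}\ge1/2$. From there, the second bound gives $1-f_{1+h+i}\le\max\{2^{-\lambda^i},\eta\}$. For $i=h$ we have $2^{-\lambda^h}\le1/m\le\eta$, so $1-f_J\le\eta$.
\end{proof}

The next lemma is the step which relies on our paths being shortest paths between thin pairs.

\begin{lemma}\label{lem:source}
Let $\Q$ be expanding. For every node $u$ there is an index $j\in\{1,J\}$ such that
\[
|Z(u)\cap T_j(\Q)|\le4\eta mK^2.
\]
\end{lemma}

\begin{proof}
Suppose that the bound fails for $j=1$. Since $\eta mK\ge1$, we have $\lceil\eta|T_1(\Q)|\rceil\le2\eta mK$. We can therefore choose disjoint sets $S_1,\dots,S_{2K}\subseteq Z(u)\cap T_1(\Q)$, each of density at least $\eta$ in $T_1(\Q)$.

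By Lemma~\ref{lem:ramp}, each set $\cl(S_i)$ misses at most $\eta mK$ elements of $T_J(\Q)$. By Lemma~\ref{lem:thin}(2), each element of $Z(u)\cap T_J(\Q)$ is missed by at least $K$ of these $2K$ sets. Counting the misses in both ways gives $|Z(u)\cap T_J(\Q)|\le2\eta mK$.
\end{proof}

\subsection{Construction of the Cover}

We start with $A(u)=\emptyset$ for all $u$. The initial pieces are the parts of an arbitrary partition of $E$ into at most $2K$ sets of at most $m/K$ arcs. From then on, we only add pieces and enlarge the sets $A(u)$.

Let $P\in\PP$ start at $u$. A window $I$ of $P$ is \emph{settled} for $P$ if the arcs of $P[I]$ all belong to $A(u)$, or all belong to a single piece. Otherwise it is \emph{open} for $P$. A settled window remains settled. The path $P$ is \emph{finished} if it does not have $J$ pairwise disjoint open windows.

The construction runs in phases. Let $\PP'$ be the set of unfinished paths at the start of a phase. We repeat the following step as long as more than half of $\PP'$ is unfinished.

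There are at most $K^2$ windows, and so at most $K^{2J}\le K^q$ increasing sequences of $J$ disjoint windows. By the pigeonhole principle, one such sequence $I_1,\dots,I_J$ is open for all paths of a family $\Q_0\subseteq\PP'$ with $|\Q_0|\ge|\PP'|/(2K^q)$. We apply Lemma~\ref{lem:dichotomy} to $\Q_0$, obtaining $\Q$.
\begin{itemize}
\item In case~(a), the arcs occurring in the small set $T_j(\Q)$ form a new piece. This settles $I_j$ for every path of $\Q$.
\item In case~(b), for every node $u$ we take the index $j$ given by Lemma~\ref{lem:source}, and we add to $A(u)$ the arcs occurring in $Z(u)\cap T_j(\Q)$. By Lemma~\ref{lem:thin}(1), this settles $I_j$ for every path of $\Q$ which starts at $u$.
\end{itemize}
In both cases, every path of $\Q$ loses at least one open window.

\paragraph{Bounding the size.}
At the start of a phase, the paths of $\PP'$ have at most $K^2|\PP'|$ open windows in total. Consequently a phase has at most $2K^{4q^2+3q+2}$ steps of type~(a), and at most $2K^{3q+2}$ steps of type~(b). Each phase at least halves the number of unfinished paths, so there are at most $2\log n+1\le3\log m$ phases.

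Since $q\ge7$ and $K\ge\log m\ge24$, we obtain
\[
|A(u)|\le3\log m\cdot2K^{3q+2}\cdot4mK^{2-4q}=24\,m\log m\cdot K^{4-q}\le m/K.
\]
The number of pieces satisfies
\[
L\le2K+6\log m\cdot K^{4q^2+3q+2}\le K^{4q^2+3q+5}\le K^{5q^2}.
\]

\paragraph{Proof of correctness.}
At the end, all paths are finished. Let $P\in\PP$ start at $u$. For a family of intervals, the least number of points meeting all of them equals the largest number of pairwise disjoint members. So some set of at most $J-1$ times meets every open window of $P$.

Removing these times splits $\{1,\dots,|P|\}$ into at most $J$ windows. None of them contains a removed time, so all of them are settled. Each removed time carries a single arc, which lies in an initial piece. Hence $P$ lies in the union of $A(u)$ and at most $2J-1$ pieces. As thick pairs are served by $H$, this completes the proof of Theorem~\ref{thm:cover}.\qed

\section{An Application to Distance Labeling}\label{sec:labels}

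In this section we take $\lambda=2$, so that $J=2\lceil\log\log m\rceil+1$.

\begin{theorem}\label{thm:labels}
For every graph with $m$ arcs, one can assign to each node a label of at most $m^{1-1/J^{17}}$ bits, and build a table of $m^{1+o(1)}$ bits divided into blocks, such that the following holds. From the labels of $u$ and $v$ alone, a fixed decoder selects $m^{o(1)}$ blocks of total size at most $m^{1-1/J^{17}}$ bits. From the two labels and these blocks, it computes $d(u,v)$ exactly.
\end{theorem}

The blocks are the pieces of a corridor cover. By~\eqref{eq:cover}, the task is to find a minimum over all corridors while looking at very few of them.

The name of the target $v$ decides which corridors are fetched. Usually none of them contains a shortest path to $v$. However, they do give the distances from $u$ to many other targets. The label of $u$ contains sums of such information over many targets, arranged so that the fetched corridors cancel every term except those which the decoder needs.

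\subsection{A Sketch for Shifts}

For $a\in\F_2^\mu$, let $\Ball(a)$ denote the Hamming ball of radius $R$ around $a$, where $1\le R\le\mu$. Put $\sigma=\exp(R^2/(2\mu))$.

\begin{lemma}\label{lem:shift}
For every $z\in\F_2^\mu$, there is a map which assigns to each function $f:\F_2^\mu\to\F_2$ a \emph{sketch} of at most $2^{\mu+1}/\sigma$ bits, with the following property. For every $a\in\F_2^\mu$, the value $f(a+z)$ is determined by $a$, $z$, the sketch, and the values of $f$ on $\Ball(a)$.
\end{lemma}

\begin{proof}
Let $(\partial_if)(a)=f(a)+f(a+e_i)$, where $e_i$ is the $i$-th unit vector, and let $\partial_S=\prod_{i\in S}\partial_i$. Identifying $z$ with its support, the shift by $z$ is the operator
\[
\prod_{i\in z}(1+\partial_i)=\sum_{S\subseteq z}\partial_S.
\]
For $|S|\le R$, the value $(\partial_Sf)(a)$ depends only on the restriction of $f$ to $\Ball(a)$. Let $\Lambda$ be the sum of the remaining terms, those with $|S|>R$. As the sketch we use the coordinates of $\Lambda f$ in a fixed basis of the image of $\Lambda$.

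To bound the rank of $\Lambda$, use the basis of multilinear monomials. Each $\partial_i$ either kills a monomial or lowers its degree by one. So $\Lambda$ maps the monomials of degree at most $(\mu+R)/2$ into the span of those of degree less than $(\mu-R)/2$. By Hoeffding's inequality, at most $2^\mu/\sigma$ monomials have degree less than $(\mu-R)/2$, and equally many have degree more than $(\mu+R)/2$. The rank is therefore at most $2\cdot2^\mu/\sigma$.
\end{proof}

We apply the lemma to functions whose values are bit strings of a fixed length, one bit position at a time.

\subsection{Construction of the Labeling}

Take the cover of Theorem~\ref{thm:cover} with $K=\lfloor m^{1/J^{12}}\rfloor$. It has $L\le K^{20J^2}=m^{o(1)}$ pieces, and at most $K^{40J^3}$ corridors. Set
\[
\mu=\lceil40J^3\log K\rceil+1,\qquad
R=\lceil\mu/J^4\rceil,\qquad
\tau=\lceil\mu/(4J^8)\rceil,\qquad
r=\lceil\mu/\tau\rceil\le4J^8.
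\]
Let $M=2^{\mu-1}$. List all corridors as $C_1,\dots,C_M$, with repetitions if needed.

We will use three estimates, valid for large $m$:
\begin{equation}\label{eq:params}
2^{(r+1)\mu}\le m,\qquad
|\Ball(a)|=K^{o(1)},\qquad
2^\tau/\sigma\le2\,m^{-9/J^{17}}.
\end{equation}
The first holds because $(r+1)\mu=O(J^{11}\log K)=O(\log m/J)$. The second holds because $|\Ball(a)|\le(e\mu/R)^R\le(eJ^4)^R$ and $R=O(\log K/J)$. For the third, $\sigma\ge2^{\mu/(2J^8)}$, $2^\tau\le2\cdot2^{\mu/(4J^8)}$, and $\mu/(4J^8)\ge10\log K/J^5\ge9\log m/J^{17}$.

Give the nodes distinct identifiers in $\{1,\dots,n\}$. We now fix a source $u$, and write $d_y(x)=d_{A(u)\cup C_y}(u,x)$.

\paragraph{Stages and entries.}
A target can be reached through many corridors, and we cannot afford to account for all of them. We therefore approach the minimum in $r$ stages, keeping only improvements.

Given an ordering of $\{1,\dots,M\}$, let $Y_i$ consist of its first $\min\{2^{i\tau},M\}$ elements, for $1\le i\le r$. Note that $Y_r=\{1,\dots,M\}$. Put
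\[
D_0(x)=\infty,\qquad D_i(x)=\min_{y\in Y_i}d_y(x).
\]
An \emph{$i$-entry} is a pair $(x,y)$ with $x\in V$, $y\in Y_i$ and $d_y(x)<D_{i-1}(x)$.

Choose the ordering uniformly at random, and fix $x$. At most $2^\tau$ of the $1$-entries involve $x$. For $i\ge2$, only indices in $Y_i\setminus Y_{i-1}$ can give $i$-entries. By symmetry, the index in a given such position is strictly better than all of $Y_{i-1}$ with probability at most $1/(|Y_{i-1}|+1)$. So the expected number of $i$-entries involving $x$ is at most $|Y_i|/|Y_{i-1}|\le2^\tau$. We may thus fix an ordering, depending on $u$, with at most $r2^\tau n$ entries over all stages.

\paragraph{Runs.}
Let $c=\lceil r2^\tau n/M\rceil$. For each stage $i$ and each $y$, sort the $i$-entries $(x,y)$ by the identifier of $x$. Cut this list into \emph{runs} of $c$ consecutive entries, the last run possibly being shorter. A run is described by its corridor $C_y$ and an interval of identifiers.

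Each stage has at most $r2^\tau n/c+M\le2^\mu$ runs. We index them by distinct elements $b\in\F_2^\mu$. Unused indices denote empty runs.

\paragraph{Names and cells.}
Once the runs of all sources are fixed, give each node $x$ an independent, uniformly random \emph{name} $(a_1(x),\dots,a_r(x))\in(\F_2^\mu)^r$. The same names are used for all sources. Whenever we store a node, we store its identifier and its name, which takes $O(\log m)$ bits by~\eqref{eq:params}.

For $\alpha\in(\F_2^\mu)^i$ and $b\in\F_2^\mu$, the \emph{cell} $W_i(\alpha,b)$ is the set of pairs $(x,d_y(x))$ such that $(x,y)$ belongs to run $b$ of stage $i$, and the name of $x$ begins with $\alpha$.

A run involves at most $c$ nodes, all distinct, so the expected size of a cell is at most $c2^{-i\mu}$. By the Chernoff bound, its size exceeds
\[
\ell_i=\lceil6c2^{-i\mu}+6\log m\rceil
\]
with probability at most $m^{-6}$. Over all sources there are at most $nr2^{(r+1)\mu}\le2rm^2$ cells. We fix names for which no cell of any stage $i$ has more than $\ell_i$ elements. Each cell is encoded, in sorted order and with padding, as a string of a fixed length $O(\ell_i\log m)$.

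\paragraph{The table and the labels.}
The table has one block for each piece, listing its arcs. The label of $u$ contains:
\begin{enumerate}
\item[(1)] the numbers $n$ and $m$, the identifier and name of $u$, and its distances to and from all hubs;
\item[(2)] the arcs of $A(u)$;
\item[(3)] for each stage and each run, its interval of identifiers and the indices of the pieces forming its corridor;
\item[(4)] for each stage $i$, each $\alpha\in(\F_2^\mu)^{i-1}$ and each $z\in\F_2^\mu$, the sketch from Lemma~\ref{lem:shift}, for the shift $z$, of the function
\[
f_{i,\alpha,z}(b)=W_i\bigl((\alpha,b+z),\,b\bigr).
\]
\end{enumerate}

\subsection{Correctness}

Consider a query $(u,v)$. For every stage $i$ and every $b\in\Ball(a_i(v))$, the decoder fetches the pieces forming the corridor of run $b$ of stage $i$. This list is determined by part~(3) of the label of $u$ and by the name of $v$. Nothing else is fetched.

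Let $X_i$ be the set of nodes whose name agrees with that of $v$ in the first $i$ coordinates. Thus $X_0=V$ and $v\in X_r$.

\begin{lemma}\label{lem:decode}
For $0\le i\le r$, the decoder can compute the list of all $x\in X_i$ with $D_i(x)<\infty$, together with the values $D_i(x)$.
\end{lemma}

\begin{proof}
For $i=0$ the list is empty. Assume the claim for $i-1$, and put $\alpha=(a_1(v),\dots,a_{i-1}(v))$ and $a=a_i(v)$.

Let $b\in\Ball(a)$ index a nonempty run of stage $i$, with corridor $C_y$. A breadth-first search from $u$ in $A(u)\cup C_y$ finds all nodes $x$ with $d_y(x)<\infty$, along with their names and distances. For $x\in X_{i-1}$, the decoder knows $D_{i-1}(x)$. It can therefore tell whether $(x,y)$ is an $i$-entry, and whether this entry belongs to run $b$. It thus knows the cells $W_i((\alpha,a'),b)$ for all $a'\in\F_2^\mu$. The cells of empty runs are known trivially.

Consequently, for every $z$, the decoder knows $f_{i,\alpha,z}$ on $\Ball(a)$. By Lemma~\ref{lem:shift} it obtains
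\[
f_{i,\alpha,z}(a+z)=W_i\bigl((\alpha,a),\,a+z\bigr).
\]
As $z$ varies, $a+z$ ranges over all runs. So the decoder learns $d_y(x)$ for every $i$-entry $(x,y)$ with $x\in X_i$. Finally, $D_i(x)$ is the minimum of $D_{i-1}(x)$ and these values.
\end{proof}

The lemma yields $D_r(v)$, which is the second minimum in~\eqref{eq:cover}. The first minimum is computed from part~(1) of the two labels. The decoder returns the smaller one, which is $d(u,v)$.

\subsection{Bounding Label Size}

Parts~(1) and~(2) take $O(m\log^2m/K)$ bits. Part~(3) takes $O(r2^\mu J\log m)=m^{o(1)}$ bits. In part~(4), stage $i$ contributes
\[
2^{(i-1)\mu}\cdot2^\mu\cdot\frac{2^{\mu+1}}{\sigma}\cdot O(\ell_i\log m)
=O\Bigl(\frac{(c2^\mu+2^{(i+1)\mu}\log m)\log m}{\sigma}\Bigr)
=O\Bigl(\frac{r2^\tau m\log^2m}{\sigma}\Bigr)
\]
bits. Here we used $c2^\mu=O(r2^\tau m)$ and $2^{(i+1)\mu}\le m$. By~\eqref{eq:params}, the whole label has $O(r^2m^{1-9/J^{17}}\log^2m)$ bits. This is at most $m^{1-1/J^{17}}$ for large $m$.

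The table has $O(L(m/K)\log m)=m^{1+o(1)}$ bits. A query fetches at most $2Jr|\Ball(a)|=K^{o(1)}$ blocks. Their total size is $mK^{-1+o(1)}$, which is also at most $m^{1-1/J^{17}}$. This completes the proof of Theorem~\ref{thm:labels}.\qed

\section{Computing Corridor Covers and Distance Labels}\label{sec:compute}

\paragraph{Cover computation.}
The only step of Section~\ref{sec:cover} which is not evidently efficient is the maximization of $\Psi$. A local search suffices. Start with $\Q=\Q_0$, and maintain $\Psi(\Q)\ge\Psi(\Q_0)$, which is all that~\eqref{eq:mass} needs. If some $T_j(\Q)$ has at most $m/K$ elements, stop in case~(a).

Otherwise, for each source $u$ which needs them, choose the sets $S_i$ from the proof of Lemma~\ref{lem:source}. Test~\eqref{eq:expand} in every window, for the sets $\cl(S_i)$ and their complements. These are the only instances of~\eqref{eq:expand} used in Lemmas~\ref{lem:ramp} and~\ref{lem:source}. If all tests pass, the conclusion of Lemma~\ref{lem:source} holds, and we proceed as in case~(b). If a test fails, the corresponding subfamily $\Q'$ has $\Psi(\Q')>\Psi(\Q)$, and we replace $\Q$ by $\Q'$.

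Each replacement shrinks $\Q$, so there are at most $n^2$ of them. There are at most $K^{2J}\le m$ sequences of windows to inspect in a step, and at most $n^2K^2$ steps. The hubs can be sampled and checked. So a cover can be computed in expected polynomial time.

\paragraph{Label computation.}
The conditions on the orderings and on the names can be checked directly, and we resample until they hold. Allowing twice the expected number of entries, which only affects constants, each trial succeeds with probability at least $1/2$. The sketches require linear algebra in dimension $2^\mu=m^{o(1)}$. The labels are therefore also computed in expected polynomial time.

\section{Generalizing the Setting}\label{sec:general}

\paragraph{Integer lengths.}
An arc of positive integer length $\ell$ can be replaced by a path of $\ell$ arcs. Theorems~\ref{thm:cover} and~\ref{thm:labels} then apply to the subdivided graph, with $m$ replaced by the total length of all arcs.

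\paragraph{Removing the table.}
The table has $m^{o(1)}$ blocks of $O(m\log m/K)$ bits each. Every block can thus be appended to the label of a different node, without changing the bound on label size. In this form the data structure is fully distributed. The labels of $u$ and $v$ point to $m^{o(1)}$ other labels, and these labels together determine $d(u,v)$.

\section{Conclusion}\label{sec:conclusion}

Hubs and corridors are complementary. Hubs can fail on sparse graphs, but in every unweighted sparse graph the paths they miss lie in few small corridors. The confinement seen in the grid-like examples of~\cite{KUV} is thus forced, in a weak form, in any such example.

Three questions remain. The first is whether the look-ups in Theorem~\ref{thm:labels} can be removed. The corridors which are useful to one source may be a tiny fraction of all corridors. A target therefore cannot simply store a small sample of them, and a strict labeling scheme seems to need control over how the pieces overlap.

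The second is whether Theorem~\ref{thm:cover} holds with $J$ and $\lambda$ both constant. In our proof, their dependence on $m$ comes only from Lemma~\ref{lem:ramp}. With constant values, Section~\ref{sec:labels} would give truly sublinear label size and a table of size $m^{1+\varepsilon}$.

The third is whether a similar cover exists for arbitrary arc lengths, where shortest paths are typically unique and thickness gives no information about short paths.

\end{document}
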